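# A short proof of the field-size lower bound for maximally recoverable grid codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopalan, Hu, Kopparty, Saraf, Wang and Yekhanin proved that maximally recoverable codes with row, column and global checks need fields of superpolynomial size. We give a short, self-contained proof of their theorem, for all its parameters and in every characteristic. Its core is a union bound over closed walks and one moment inequality. A separate, optional argument improves the best known bound for the underlying labelling problem from $\Omega(1.97^N)$ to $\Omega(2^N/N^3)$, without representation theory.

## 1. Introduction

Let $1\le a<m$, $1\le b<n$ and $1\le h<(m-a)(n-b)$. A *code with topology* $T_{m\times n}(a,b,h)$ over $\mathbb F_q$ is a space
$$\{X\in\mathbb F_q^{m\times n}: AX=0,\ XB^{\mathsf T}=0,\ \Gamma(X)=0\}.$$
Here $A$ is an $a\times m$ matrix of column checks, $B$ is a $b\times n$ matrix of row checks, and the linear map $\Gamma:\mathbb F_q^{m\times n}\to\mathbb F_q^h$ gives the global checks. The code *corrects* a set of cells if no nonzero codeword is supported in that set. It is *maximally recoverable* (MR) if it corrects every set that some code with the same topology corrects.

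Put $n'=\min(m-a,n-b)+1$. The main theorem of [1] (Theorem 5 there) says that if $h\le n'$, then an MR code in characteristic 2 needs $q\ge\exp(\Omega(\log^2(n'/h)))$. We prove it in a stronger form.

**Theorem 1.** *Let $h\le n'$. An MR code with topology $T_{m\times n}(a,b,h)$ over any finite field $\mathbb F_q$ satisfies $q\ge 2^{\sqrt{n'}/6}$. In particular, $q\ge\exp(\Omega(\log^2(n'/h)))$.*

As in [1], we pass through a labelling problem. Let $G$ be a finite abelian group, and let $w:[N]^2\to G$ label the edges of $K_{N,N}$. A closed walk $x_1y_1\cdots x_ky_k$ alternates between rows $x_t$ and columns $y_t$. Its *weight* is
$$W=\sum_{t=1}^k\bigl(w(x_t,y_t)-w(x_{t+1},y_t)\bigr),\qquad x_{k+1}=x_1.$$
The walk is a *simple cycle* if $k\ge2$, the $x_t$ are distinct, and the $y_t$ are distinct. Call $w$ *good* if every simple cycle has nonzero weight.

### Previous results

The following bounds are known for good labellings.

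- Gopalan et al. [1] proved $|G|\ge N^{\Omega(\log N)}$ for $G=\mathbb Z_2^d$, by a recursive analysis of intersecting paths of equal weight.
- Kane, Lovett and Rao [2] proved $|G|\ge2^{N/2-2}$ for all abelian $G$. They use the representation theory of $S_N$ and a structure-versus-randomness induction. They also constructed good labellings with $|G|=8^N$ when $N$ is a power of two.
- Coregliano and Jeronimo [3] added linear programming to that method and obtained $\Omega(1.97^N)$. This is the best previous bound I know of; see the survey [4].
- For $G=\mathbb Z_2^d$, results on zero-sum cycles in complete digraphs also apply: label the arc $ij$ by $w(i,j)-w(j,j)$. They give $N=O(d^2)$ (Sidorenko and Steiner, unpublished, reported in [6]), $N=O(d\log d)$ [6], and $N<5d$ [7]. The proofs in [6, 7] choose extremal packings of vertex-disjoint gadgets, pass to subgraphs whose labels span smaller subspaces, and assemble a cycle from the gadgets.

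The reduction from codes to labellings in [1] uses a structure theorem for MR codes, a classification of correctable patterns, a partition argument and a puncturing argument. For $a=b=1$, Brakensiek, Dhar and Gopi [5] reduced general $h$ to $h=1$ at the cost of two rows and $h$ columns.

### What is new

1. **A simpler proof of the labelling bound (Section 2).** It uses only orthogonality of characters, the spectral theorem and a union bound. It needs no extremal choice, no recursion into subgraphs or subgroups, and no representations of $S_N$.
2. **A direct reduction (Section 3).** One dimension-counting argument treats all $a,b,h$ at once. Sections 2 and 3 are the entire proof of Theorem 1.
3. **A stronger bound (Section 4).** Every good labelling has $|G|\ge2^{N-1}/\binom{N+2}{3}$. This is not needed for Theorem 1.

### Sources of ideas

Comparing degenerate closed walks with closed walks two steps shorter is an idea of Janzer [8] from the study of rainbow cycles, sharpened in [9, 10]. In our setting, characters reduce that comparison to one line. The correctability of a forest plus $h$ edges appears in [1, 11]; we reprove what we need.

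Section 4 considers pairs of matchings of equal weight, as [2] does. Its identity is related to the determinant–permanent formula for Hamiltonian cycles of Goulden and Jackson [12]. A different determinant–permanent argument for zero-sum cycles appears in [13].

Throughout, $\chi$ is a uniformly random character of $G$. Thus $\mathbb E_\chi\,\chi(g)$ is $1$ if $g=0$ and is $0$ otherwise. We write $M_\chi$ for the $N\times N$ matrix with entries $\chi(w(i,j))$.

## 2. Good labellings need large groups

**Lemma 2.** *If $w:[N]^2\to G$ is good, then $|G|\ge2^{\sqrt{N/2}-2}$.*

*Proof.* Let $p_k$ be the probability that a uniformly random closed walk $x_1y_1\cdots x_ky_k$ has weight zero. Note that $p_1=1$. The matrix $P=M_\chi M_\chi^*/N^2$ is positive semidefinite, and its diagonal entries are $1/N$. Expanding matrix products gives, for $1\le t<k$,
$$p_k=\mathbb E_\chi\operatorname{tr}P^k,\qquad
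\Pr[W=0,\ x_1=x_{t+1}]=\mathbb E_\chi\sum_i (P^t)_{ii}\,(P^{k-t})_{ii}.\tag{1}$$
Every trace is nonnegative, and the trivial character gives trace $1$. Hence $p_k\ge1/|G|$.

Fix $\chi$ and $i$. By the spectral theorem, there is a random variable $\lambda\ge0$ with $(P^j)_{ii}=\mathbb E\lambda^j$ for all $j$. If $\mu$ is an independent copy of $\lambda$, then
$$\lambda\mu\,(\lambda^{t-1}-\mu^{t-1})(\lambda^{k-t-1}-\mu^{k-t-1})\ge0.$$
Expanding and taking expectations gives
$$(P^t)_{ii}\,(P^{k-t})_{ii}\le P_{ii}\,(P^{k-1})_{ii}=\tfrac1N(P^{k-1})_{ii}.$$
So the second probability in (1) is at most $p_{k-1}/N$.

Rotating the walk gives the same bound for a coincidence between any two of the $x$'s. Exchanging rows and columns only negates $W$, so the bound also holds for any two of the $y$'s. Since $w$ is good, a zero-weight walk with $k\ge2$ has at least one of these $2\binom k2$ coincidences. Therefore
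$$p_k\le\frac{k(k-1)}{N}\,p_{k-1}\qquad(k\ge2).$$
Take the largest $k\ge1$ with $k(k-1)\le N/2$. Then $1/|G|\le p_k\le2^{1-k}$ and $k+1>\sqrt{N/2}$. ∎

## 3. From codes to labellings

**Lemma 3.** *Let $N=n'-1-\lceil\sqrt{h-1}\,\rceil$, and suppose $N\ge2$. If an MR code with topology $T_{m\times n}(a,b,h)$ exists over $\mathbb F_q$, then there is a good labelling $w:[N]^2\to(\mathbb F_q,+)$.*

*Proof.* Put $r=m-a$ and $s=n-b$. Since $\dim\ker A\ge r$, the space $\ker A$ projects onto some $r$ coordinates. Name these rows $1,\dots,r$, and name the other rows $0,-1,\dots,1-a$. Choose $u_1,\dots,u_r\in\ker A$ that restrict to the standard basis on the positive coordinates. Name the columns and choose $v_1,\dots,v_s\in\ker B$ in the same way. The matrices $X_{ij}=u_iv_j^{\mathsf T}$ are linearly independent and satisfy all row and column checks.

Define the *graph* of a matrix to be its set of nonzero cells $(i,j)$ with $i,j\ge0$, viewed as edges between rows and columns. The graph of $X_{ij}$ lies in $\{0,i\}\times\{0,j\}$. We use maximal recoverability only through the following fact.

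> $(*)$ The graph of a nonzero codeword is not contained in the union of a forest $F$ and a set $H$ of at most $h$ edges.

To prove $(*)$, consider another code with the same topology. Its column checks say that the $a-1$ negative rows vanish and that each column sums to zero. Its row checks are analogous. Its global checks say that the entries in $H$ vanish. A word of this code with graph in $F\cup H$ is supported on $F$ and has zero row and column sums. It must be zero, because a nonempty forest has a leaf. So this code corrects the union of $F\cup H$ with all negative rows and columns. The MR code corrects that set too, which proves $(*)$.

**Using up $h-1$ global checks.** Since $(r-N)(s-N)\ge h-1$, we can choose a set $D$ of $h-1$ cells $(i,j)$ with $i,j>N$. Let $Z=\operatorname{span}\{X_{ij}:(i,j)\in D\}$. Every matrix in $Z$ has its graph in $F_0\cup D$, where $F_0$ is the tree
$$\{(0,0)\}\cup\{(i,0):i>N\}\cup\{(0,j):j>N\}.$$
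Since $\dim Z=h-1$, some nonzero linear functional $\ell$ on $\mathbb F_q^h$ vanishes on $\Gamma(Z)$.

**Normalising.** Suppose $u_i(0)=0$ for some $i\in[N]$. The space $Z+\langle X_{i1},X_{i2}\rangle$ has dimension $h+1$, so it contains a nonzero codeword. The graph of that codeword lies in the union of $D$ and the forest $F_0\cup\{(i,0),(i,1),(i,2)\}$, contradicting $(*)$. The same argument applies to the $v_j$. We may therefore rescale so that $u_i(0)=v_j(0)=1$ for all $i,j\in[N]$.

**The labelling.** Set $w(i,j)=\ell(\Gamma(u_iv_j^{\mathsf T}))$ for $i,j\in[N]$. A simple cycle $C=x_1y_1\cdots x_ky_k$ has weight $\ell(\Gamma(Y))$, where
$$Y=\sum_{t=1}^k(u_{x_t}-u_{x_{t+1}})\,v_{y_t}^{\mathsf T}.$$
By the normalisation, row $0$ and column $0$ of $Y$ vanish. So the graph of $Y$ is exactly $C$, and $Y\notin Z$.

If $C$ has weight zero, then $\Gamma$ maps the $h$-dimensional space $Z+\langle Y\rangle$ into the $(h-1)$-dimensional space $\ker\ell$. This gives a nonzero codeword with graph in $F_0\cup D\cup C$. But $F_0$ and $C$ are vertex-disjoint, so deleting $D$ and one edge of $C$ leaves a forest. This contradicts $(*)$, so $w$ is good. ∎

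*Proof of Theorem 1.* If $n'\ge16$ and $h\le n'$, then $N\ge n'-\sqrt{n'}-2\ge n'/2$. Lemmas 2 and 3 give $4q\ge2^{\sqrt{n'}/2}$. For $n'<16$ this inequality is trivial. Since $q\ge2$, we get $q^3\ge4q\ge2^{\sqrt{n'}/2}$. Finally, $\ln^2(n'/h)\le\ln^2n'\le16\sqrt{n'}$. ∎

## 4. An exponential bound

The proof of Theorem 1 is complete. This section shows that replacing walks by pairs of matchings gives an exponential bound, again by a one-step recurrence.

**Theorem 4.** *If $w:[N]^2\to G$ is good, then $|G|\ge2^{N-1}\big/\binom{N+2}{3}$.*

*Proof.* For $0\le j\le k\le N$, define
$$Q(k,j)=\mathbb E_\chi\sum\bigl|\det M_\chi[S,T]\bigr|^2\,\bigl|\operatorname{per}M_\chi[S',T']\bigr|^2\ \ge0.$$
The sum is over disjoint row sets $S,S'$ and disjoint column sets $T,T'$ with $|S|=|T|=j$ and $|S'|=|T'|=k-j$. Empty determinants and permanents equal $1$, and $Q(k,j)=0$ for $j>k$. Put
$$L_k=2Q(k,0)+Q(k,3)+3Q(k,5)+5Q(k,7)+\cdots.$$
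Then $L_1=2N^2$, and the trivial character gives $L_N\ge2\,(N!)^2/|G|$.

**Step 1: an identity.** A *$k$-pair* is an ordered pair $(\sigma,\tau)$ of bijections from the same $k$ rows to the same $k$ columns such that $\sum_iw(i,\sigma(i))=\sum_iw(i,\tau(i))$. Write $\pi=\tau^{-1}\sigma$.

Expand the determinants and permanents and average over $\chi$. This shows that $Q(k,j)$ is the sum of $\operatorname{sgn}(\pi|_S)$ over all $k$-pairs and all $\pi$-invariant sets $S$ of size $j$. Such an $S$ is a union of cycles of $\pi$, where fixed points count as cycles. Hence
$$f(z):=\sum_jQ(k,j)(-z)^j=\sum_{k\text{-pairs}}\ \prod_{\text{cycles }c\text{ of }\pi}(1-z^{|c|}).$$
Let $k\ge2$. If some $\pi$ were a single $k$-cycle, then $x_{t+1}=\pi(x_t)$ and $y_t=\sigma(x_t)$ would define a simple cycle of weight zero. So every product has at least two factors, and $f(1)=f'(1)=0$. The equation $2f(1)-f'(1)=0$ reads
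$$L_k=Q(k,1)+2Q(k,4)+4Q(k,6)+6Q(k,8)+\cdots.\tag{2}$$

**Step 2: shrinking the determinant.** Let $1\le j\le k$ and $\nu=N-k+1$. We claim that
$$Q(k,j)\le\frac{\nu(\nu+j-1)}{j}\,Q(k-1,j-1).\tag{3}$$
Fix $\chi$ and sets $S',T'$ of size $k-j$. Deleting these rows and columns from $M_\chi$ leaves a square matrix $K$ of order $\rho=\nu+j-1$. The eigenvalues $\lambda_1,\dots,\lambda_\rho$ of $KK^*$ are nonnegative and sum to $\rho^2$. By the Cauchy–Binet formula,
$$\sum_{|S|=|T|=j}|\det K[S,T]|^2=e_j,$$
where $e_j$ is the $j$th elementary symmetric polynomial of the $\lambda_i$. The same holds with $j-1$ in place of $j$.

Let $g_i$ be the $(j-1)$st elementary symmetric polynomial of the eigenvalues other than $\lambda_i$. If $\lambda_i\ge\lambda_l$, then $g_i\le g_l$. Chebyshev's sum inequality therefore gives
$$je_j=\sum_i\lambda_ig_i\le\frac1\rho\Bigl(\sum_i\lambda_i\Bigr)\Bigl(\sum_ig_i\Bigr)=\rho(\rho-j+1)\,e_{j-1}=\rho\nu\,e_{j-1}.$$
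Multiply by $|\operatorname{per}M_\chi[S',T']|^2$, sum over $S',T'$, and average over $\chi$. This proves (3).

**Step 3: the recurrence.** For $j\ge4$ we have $(\nu+j-1)/j\le(\nu+3)/4$ and $j-2\le2(j-3)$. With $\theta=\nu(\nu+3)/2$, inequality (3) thus gives
$$Q(k,1)\le\theta\cdot2Q(k-1,0),\qquad (j-2)\,Q(k,j)\le\theta\,(j-3)\,Q(k-1,j-1)\quad(j\ge4).$$
Substituting in (2) yields $L_k\le\theta L_{k-1}$ for $2\le k\le N$. Hence
$$\frac{2\,(N!)^2}{|G|}\le L_N\le2N^2\prod_{\nu=1}^{N-1}\frac{\nu(\nu+3)}2=\frac{2\,(N!)^2}{2^{N-1}}\binom{N+2}{3}.\qquad∎$$

By Lemma 3, Theorem 4 improves the conclusion of Theorem 1 to
$$q\ge2^{\,n'-\sqrt h-O(\log n')}.$$
For $h\le n'$ this is $(2-o(1))^{n'}$, in every characteristic. Unlike [2, 3], Theorem 4 concerns labellings only and does not bound the independence number of the Birkhoff graph.
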